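\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\OO}{\mathcal O}
\newcommand{\VV}{\mathcal V}
\newcommand{\CC}{\mathcal C}
\newcommand{\KK}{\mathcal K}
\newcommand{\XX}{\mathcal X}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}


\begin{document}

\title{Optimal Weyl type bound on positive Interior Transmission Eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a Weyl type lower bound, with remainder $O(\lambda^{(d-1)/2})$, on the number of positive interior transmission eigenvalues below $\lambda$. The coefficient and the order of the remainder are optimal: for star-shaped media with radially monotone contrast the bound becomes an asymptotic formula. The leading term persists for Lipschitz domains and bounded measurable coefficients. When the leading coefficient vanishes, we show that a smooth medium without an obstacle still has at least $c\lambda^{(d-1)/2}$ positive eigenvalues below $\lambda$. The main tool is an estimate in a boundary layer for the negative spectrum of the difference of two Dirichlet-to-Neumann maps.
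\end{abstract}

\textbf{Key words:} interior transmission eigenvalues, counting function, Weyl formula, Morse index

\section{Introduction}

Interior transmission eigenvalues (ITEs) arise in scattering by a penetrable inhomogeneity. The positive ones are of particular interest: they are the only energies at which an incident wave can fail to scatter, and they can be found from scattering data; see the survey \cite{CV}. The problem is not self-adjoint, and the Weyl law for all complex ITEs \cite{PV,NN} does not tell how many of them are real.

We begin with the definitions. Let $\OO\subset\mathbb R^d$, $d\ge2$, be a bounded Lipschitz domain. Let $\VV\subset\OO$ be a compact obstacle, which is either empty or the closure of a Lipschitz open set. Let a real symmetric matrix $A(x)$ and a function $n(x)$ be measurable, bounded and uniformly positive on $\OO\setminus\VV$. A number $\lambda$ is an \emph{interior transmission eigenvalue} if the problem
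\begin{equation}\label{ite}
\begin{cases}
-\Delta u-\lambda u=0, & x\in\OO,\\
-\nabla\cdot A\nabla v-\lambda nv=0, & x\in\OO\setminus\VV;\qquad v|_{\partial\VV}=0,\\
u=v,\quad \nu\cdot\nabla u=\nu\cdot A\nabla v, & x\in\partial\OO,
\end{cases}
\end{equation}
has a non-trivial solution. Here $\nu$ is the outward unit normal. The multiplicity of $\lambda$ is the dimension of the space of solutions.

Put $\CC_\delta=\{x\in\OO:\dist(x,\partial\OO)<\delta\}$. Throughout the paper we assume that there are $\sigma\in\{1,-1\}$ and $c_0,\delta_0>0$ such that $\overline{\CC_{\delta_0}}\cap\VV=\varnothing$ and one of the following conditions holds in $\CC_{\delta_0}$:
\[
\text{(I)}\quad \sigma(I-A)\ge c_0I;\qquad\qquad
\text{(II)}\quad A=I\ \text{ and }\ \sigma(n-1)\ge c_0 .
\]
As in \cite{LV14}, the sign $\sigma$ is the same along the whole boundary. Fix a smooth function $0\le\chi\le1$ which equals one near $\partial\OO$ and vanishes in $\OO\setminus\CC_{\delta_0/2}$. In case (I), solutions of \eqref{ite} are weak $H^1$ solutions. In case (II), $u$ and $v$ are square integrable, belong to $H^1$ away from $\partial\OO$, and $\chi(u-v)\in H^2_0(\OO)$.

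We call the medium \emph{smooth} if $\partial\OO$, $\partial\VV$, $A$, $n$ are $C^\infty$. Then the solutions are smooth, so our definition agrees with the $H^2$ definition of \cite{LV14}. Indeed, in case (I) the problem is elliptic \cite{LV12}. In case (II), with $\lambda\neq0$, the function $w=u-v$ solves the Dirichlet problem for $(\Delta+\lambda n)(n-1)^{-1}(\Delta+\lambda)w=0$ near $\partial\OO$.

Fix $\alpha>0$ and let $N_T(\lambda)$ be the number of ITEs in $(\alpha,\lambda]$, counted with multiplicity. We do not assume that the ITEs are discrete, so the value $N_T=\infty$ is allowed. Let $\omega_d$ be the volume of the unit ball in $\mathbb R^d$, and put
\[
c_d=\frac{\omega_d}{(2\pi)^d},\qquad
\gamma=\operatorname{Vol}(\OO)-\int_{\OO\setminus\VV}\frac{n^{d/2}\,dx}{\sqrt{\det A}},\qquad
\theta=n^{\frac{d-1}2}\Big(\frac{A\nu\cdot\nu}{\det A}\Big)^{1/2}\ \text{ on }\partial\OO\cup\partial\VV .
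\]
The function $\theta$ is used only for smooth media. Our main result is the following.

\begin{theorem}\label{th1}
1) For every medium as above,
\[
N_T(\lambda)\ge c_d|\gamma|\lambda^{d/2}-o(\lambda^{d/2}),\qquad\lambda\to\infty .
\]
2) If the medium is smooth, then
\begin{equation}\label{main}
N_T(\lambda)\ge c_d|\gamma|\lambda^{d/2}-C\lambda^{\frac{d-1}2},\qquad\lambda\ge1 .
\end{equation}
Moreover, each interval $(\mu,\lambda]$, $1\le\mu<\lambda$, contains at least $c_d|\gamma|(\lambda^{d/2}-\mu^{d/2})-C\lambda^{(d-1)/2}$ ITEs, where $C$ does not depend on $\mu$ and $\lambda$.
\end{theorem}

In particular, for a smooth medium with $\gamma\ne0$ the gaps between the real transmission wave numbers $k=\sqrt\lambda$ are bounded. The next theorem treats the case $\gamma=0$, where \eqref{main} gives nothing.

\begin{theorem}\label{th2}
Let $\gamma=0$.

1) Suppose that the medium is smooth and that $\VV=\varnothing$, or $\sigma=1$, or
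\begin{equation}\label{small}
\Big|\int_{\partial\OO}(\theta-1)\,dS\Big|>\int_{\partial\VV}\theta\,dS .
\end{equation}
Then there is $c>0$ such that $N_T(\lambda)\ge c\lambda^{(d-1)/2}$ for all large $\lambda$.

2) Suppose that $d=3$, $A\equiv I$, $\VV=\varnothing$, and that either $\sigma=1$ or $n\in BV(\OO)$. Then $\limsup_{\lambda\to\infty}N_T(\lambda)/\lambda>0$.
\end{theorem}

Thus a smooth medium without an obstacle has infinitely many positive ITEs, whatever $A$ and $n$ are away from the boundary. The last theorem shows that neither the coefficient nor the order of the remainder in \eqref{main} can be improved, in case (I) or in case (II).

\begin{theorem}\label{th3}
Let $\VV=\varnothing$ and $s\OO\subset\OO$ for $0<s<1$. Suppose that (I) or (II) holds in all of $\OO$, that $\sigma(n-1)\ge c_0$ in $\OO$, and that for each $0<s<1$ and almost every $x\in\OO$
\begin{equation}\label{mono}
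\sigma(n(sx)-1)\ge\sigma(n(x)-1),\qquad \sigma(I-A(sx))\ge\sigma(I-A(x)).
\end{equation}
Then $N_T(\lambda)\sim c_d|\gamma|\lambda^{d/2}$. If the medium is smooth, then
\[
N_T(\lambda)=c_d|\gamma|\lambda^{d/2}+O(\lambda^{\frac{d-1}2}),\qquad
\liminf_{\lambda\to\infty}\frac{N_T(\lambda)-c_d|\gamma|\lambda^{d/2}}{\lambda^{(d-1)/2}}
\le-\frac{c_{d-1}}4\int_{\partial\OO}|\theta-1|\,dS<0 .
\]
\end{theorem}

This applies, for example, to $A\equiv I$ and any constant $n\ne1$ in a star-shaped domain.

Several questions about $\gamma=0$ remain open. Theorem \ref{th2} does not cover an obstacle violating \eqref{small} when $\sigma=-1$, and it covers non-smooth media only as stated in part 2. We also do not know whether its order $\lambda^{(d-1)/2}$ can be raised in general. The signed count of ITEs on which the proof rests is $O(\lambda^{(d-1)/2})$ for smooth media with $\gamma=0$.

\textit{Some previous results on the counting function.} The closest work is that of Lakshtanov and Vainberg \cite{LV14}. For smooth media with scalar $A$, discrete ITEs and $\gamma\neq0$, they obtained \eqref{main} with the remainder $O(\lambda^{d/2-\varepsilon})$. Here $\varepsilon=\frac1{d+1}$ in case (I), and $\varepsilon=\frac1{2d}$ in case (II) with $A\equiv I$. The remainder $O(\lambda^{(d-1)/2})$ was known for smooth media with $\sigma\gamma>0$ \cite{LV12,LV13}; see \cite{MS} for related results on manifolds. A Weyl law for a signed count of positive ITEs, with $\varepsilon=\frac1{2d}$, is proved in \cite{LV15}. Serov and Sylvester \cite{SS} gave a lower bound of order $\lambda^{d/2}$ for measurable $n>1$. Pham and Stefanov \cite{PS} found the asymptotic formula of Theorem \ref{th3} for a ball with $A\equiv I$ and constant $n$, by separation of variables.

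\textit{Some previous results on existence.} For contrasts of fixed signs in the whole domain, infinitely many positive ITEs were obtained in \cite{CGH,CK}. The survey \cite[Section 2.2]{CV} reports a recent theorem by which the same is true for Lipschitz domains and bounded $n$ when $A\equiv I$, $\VV=\varnothing$, and (II) holds. No bound on $N_T$ is stated there. For that class of media, the new content of Theorems \ref{th1} and \ref{th2} is the rate of growth.

\section{Proof of Theorem \ref{th1}}

We follow the counting scheme of \cite{LV12,LV13,LV14}, which builds on Friedlander's idea \cite{Fr}, and recast it in terms of quadratic forms so that no smoothness is needed. The splitting in Lemma \ref{form} is a version of the arguments used to prove discreteness in \cite{BCH} for case (I) and in \cite{Sy} for case (II). The new estimate, Lemma \ref{tech}, is proved in the last section.

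All functions are real. The index $\ind b$ of a symmetric form $b$ is the maximal dimension of a subspace where $b$ is negative definite. It is also the minimal codimension of a subspace where $b\ge0$. Hence $\ind(b+b')\le\ind b+\ind b'$. The index is additive over $b$-orthogonal direct sums. A bounded form on a Hilbert space is \emph{essentially positive} if it is bounded below by the sum of a coercive form and a compact one. For a norm continuous family of such forms and $\tau$ close to $\tau_0$,
\begin{equation}\label{jump}
\ind b_{\tau_0}\le\ind b_\tau\le\ind b_{\tau_0}+\dim\ker b_{\tau_0}.
\end{equation}

\textit{Step 1. Reduction to a symmetric form.} If $\sigma=1$, put
\[
(\Omega_1,A_1,n_1)=(\OO,I,1),\qquad(\Omega_2,A_2,n_2)=(\OO\setminus\VV,A,n).
\]
If $\sigma=-1$, interchange the two triples. Then, in $\CC_{\delta_0}$, we have $A_1-A_2\ge c_0I$ in case (I), and $A_1=A_2=I$, $n_2-n_1\ge c_0$ in case (II). Let $L_j=-\nabla\cdot A_j\nabla-\lambda n_j$ and
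\[
q_j[y]=\int_{\Omega_j}\big(A_j\nabla y\cdot\nabla y-\lambda n_jy^2\big)dx,\qquad
W[y]=\int\big((A_1-A_2)\nabla y\cdot\nabla y+\lambda(n_2-n_1)y^2\big)dx .
\]
The gradient term in $W$ is omitted in case (II). Let $D_j=H^1_0(\Omega_j)$, and let $H_j$ consist of the functions in $H^1(\Omega_j)$ which vanish on $\partial\Omega_j\setminus\partial\OO$. The index $N_j(\lambda)$ of $q_j$ on $D_j$ is the number of Dirichlet eigenvalues of the $j$-th medium below $\lambda$. We call $\lambda>0$ \emph{regular} if it is not a Dirichlet eigenvalue of either medium.

We now define a Hilbert space $X$ of pairs $U=(u_1,u_2)$ and a form $b_\lambda$ on it. In case (I),
\[
X=\{U\in H_1\times H_2:\ u_1=u_2\text{ on }\partial\OO\},\qquad b_\lambda[U]=q_1[u_1]-q_2[u_2].
\]
In case (II), let $\mathcal B$ be the space of harmonic functions in $L^2(\OO)$. The space $X$ consists of the pairs
\[
U=(\chi h+z_1,\ \chi h+z_2),\qquad (h,z_1,z_2)\in\mathcal B\times D_1\times D_2,
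\]
with the norm of the product. The triple is determined by $U$, because a harmonic function in $H^1_0(\OO)$ is zero. We put
\begin{equation}\label{bII}
b_\lambda[U]=W[\chi h]+q_1[z_1]-q_2[z_2]+2\int(f_1z_1-f_2z_2)\,dx,\qquad f_j=-\Delta(\chi h)-\lambda n_j\chi h .
\end{equation}
By the interior estimates for harmonic functions, the maps $h\mapsto\Delta(\chi h)$ and $h\mapsto(1-\chi)h$ are compact from $\mathcal B$ to $L^2(\OO)$. In both cases $b_\lambda$ is bounded and depends continuously on $\lambda$.

\begin{lemma}\label{form}
Let $\lambda>0$.
\begin{enumerate}
\item For $U\in X$ and $y_j\in D_j$ we have $b_\lambda(U,(y_1,y_2))=\langle L_1u_1,y_1\rangle-\langle L_2u_2,y_2\rangle$.
\item The kernel of $b_\lambda$ is the space of solutions of \eqref{ite}, up to the order of the components.
\item There is a closed subspace $X_+$, independent of $\lambda$, such that $X=X_+\oplus(\{0\}\times D_2)$ and $b_\lambda$ is essentially positive on $X_+$.
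\item Let $U\in X$ and $L_1u_1=L_2u_2=0$. Let $\eta$ be a Lipschitz function which equals one near $\partial\OO$ and vanishes outside $\CC_\delta$ for some $\delta<\delta_0$. Then $(1-\eta)u_1\in D_1$, $u_2-\eta u_1\in D_2$, and
\begin{equation}\label{key}
b_\lambda[U]=W[\eta u_1]-q_1[(1-\eta)u_1]+q_2[u_2-\eta u_1].
\end{equation}
If $\VV=\varnothing$ and (I) or (II) holds in all of $\OO$, one can also take $\eta\equiv1$.
\end{enumerate}
\end{lemma}

\textbf{Proof.} The first statement follows from the definitions.

In case (I), the second statement is the weak formulation of \eqref{ite}. Consider case (II). By the first statement, $U\in\ker b_\lambda$ if and only if $L_1u_1=L_2u_2=0$ and $b_\lambda(U,(\chi g,\chi g))=0$ for all $g\in\mathcal B$. If the equations hold, then $w=u_1-u_2$ satisfies $\Delta w=\lambda(n_2u_2-n_1u_1)$ in $\CC_{\delta_0}$, and
\[
b_\lambda(U,(\chi g,\chi g))=\int\big(\chi g\,\Delta w-w\,\Delta(\chi g)\big)dx=\int g\,\Delta(\chi w)\,dx .
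\]
The integration by parts here involves only the compact support of $\nabla\chi$. The orthogonal complement of $\mathcal B$ in $L^2(\OO)$ is $\Delta H^2_0(\OO)$, and $\chi w\in H^1_0(\OO)$. So the last integral vanishes for all $g$ exactly when $\chi w\in H^2_0(\OO)$.

It remains to see that every solution of \eqref{ite} lies in $X$. Since $\Delta(\chi u_1)\in L^2$, we can write $\chi u_1=h+z$ with $h\in\mathcal B$, $z\in H^1_0(\OO)$. Then $u_1-\chi h=(1-\chi^2)u_1+\chi z\in D_1$. Also $u_2-\chi u_1=(1-\chi)u_2-\chi w\in D_2$, and therefore $u_2-\chi h\in D_2$.

For the third statement, in case (I) take $X_+=\{(y,\chi y):y\in H_1\}$. Up to a compact form, $b_\lambda$ equals $\int(A_1-\chi^2A_2)\nabla y\cdot\nabla y$ there, and the matrix is uniformly positive. In case (II) take $X_+=\{z_2=0\}$. Up to a compact form, $b_\lambda$ is bounded below there by $c_0\lambda\int h^2+\int A_1\nabla z_1\cdot\nabla z_1$.

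Finally, put $y=\eta u_1$. Then $(y,y)\in X$ and $b_\lambda[(y,y)]=W[y]$. In case (II) this follows from \eqref{bII}, because $y=\chi h+z$ with $z=\eta z_1+(\eta-1)\chi h\in D_1\cap D_2$, and $A_1=A_2=I$ where $z\ne0$. The difference $U-(y,y)=((1-\eta)u_1,u_2-\eta u_1)$ belongs to $D_1\times D_2$, so it is $b_\lambda$-orthogonal to $U$. Expanding $b_\lambda[(y,y)]$ gives \eqref{key}. \qed

\medskip
\textit{Step 2. A signed count of the ITEs.} For regular $\lambda$, let
\[
\KK_\lambda=\{U\in X:L_1u_1=L_2u_2=0\},\qquad n^-(\lambda)=\ind\big(b_\lambda|_{\KK_\lambda}\big),
\]
and
\begin{equation}\label{S}
S(\lambda)=N_2(\lambda)-N_1(\lambda)-n^-(\lambda).
\end{equation}
For a smooth medium, the restriction of $b_\lambda$ to $\KK_\lambda$ is the form of the difference of the two Dirichlet-to-Neumann maps, and $n^-$ is the quantity estimated in \cite{LV14}.

\begin{lemma}\label{flow}
For regular $\mu<\lambda$, the numbers $S(\mu)$, $S(\lambda)$ are finite, and the segment $[\mu,\lambda]$ contains at least $|S(\lambda)-S(\mu)|$ ITEs.
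\end{lemma}

\textbf{Proof.} Let $m=N_2(\lambda)$, and let $E\subset D_2$ be spanned by the first $m$ Dirichlet eigenfunctions of the second medium. Let $Y\subset D_2$ be its orthogonal complement with the weight $n_2$. We identify $D_2$ with $\{0\}\times D_2$. For $\tau\in[\mu,\lambda]$, the form $-b_\tau$ is uniformly coercive on $Y$. Hence
\[
\widetilde b_\tau[U]=\max_{y\in Y}b_\tau[U+y],\qquad U\in X_+\oplus E,
\]
is a norm continuous family of bounded forms. They are essentially positive, since $\widetilde b_\tau\ge b_\tau$.

The map sending $U$ to the maximizing element $U+y$ identifies $\widetilde b_\tau$ with the restriction of $b_\tau$ to the $b_\tau$-orthogonal complement of $Y$. Thus $\dim\ker\widetilde b_\tau=\dim\ker b_\tau$. For regular $\tau$, the solvability of the Dirichlet problems gives the $b_\tau$-orthogonal decomposition $X=D_1\oplus E\oplus Y\oplus\KK_\tau$. Therefore
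\[
\ind\widetilde b_\tau=N_1(\tau)+\big(m-N_2(\tau)\big)+n^-(\tau)=m-S(\tau).
\]
In particular, $S(\tau)$ is finite. If $[\mu,\lambda]$ contains infinitely many ITEs, there is nothing more to prove. Otherwise, by \eqref{jump}, $\ind\widetilde b_\tau$ changes only at the ITEs, and at each of them by at most the multiplicity. \qed

\medskip
\textit{Step 3. Completion of the proof.} We use two forms of the Weyl law. Let $\Omega$ be a bounded open set, and let $A$, $n$ be bounded, measurable and uniformly positive. By \cite{BS}, the number of Dirichlet eigenvalues of $-\nabla\cdot A\nabla y=\lambda ny$ below $\lambda$ is
\begin{equation}\label{weyl}
c_d\lambda^{d/2}\int_\Omega\frac{n^{d/2}\,dx}{\sqrt{\det A}}+o(\lambda^{d/2}).
\end{equation}
If the boundary and the coefficients are smooth, then \eqref{weyl} holds for both the Dirichlet and the Neumann problems with the remainder $O(\lambda^{(d-1)/2})$ \cite[Theorem 1.2.1]{SV}.

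By Lemma \ref{tech}, $n^-(\lambda)$ has the order of these remainders. Consequently, for regular $\lambda\to\infty$,
\begin{equation}\label{Sas}
S(\lambda)=-\sigma c_d\gamma\lambda^{d/2}+
\begin{cases}
o(\lambda^{d/2})&\text{in general},\\
O(\lambda^{(d-1)/2})&\text{for a smooth medium}.
\end{cases}
\end{equation}
Apply Lemma \ref{flow} to regular points of $(\mu,\lambda)$ which approach its ends. Together with \eqref{Sas}, this gives both parts of Theorem \ref{th1}; bounded values of $\mu$ affect only the constant $C$. \qed

\section{Proof of Theorem \ref{th2}}

We may assume that $N_T(\lambda)$ is finite for all $\lambda$, so that $S$ is a step function on $(\alpha,\infty)$. Fix a large regular $\mu>\alpha$. By Lemma \ref{flow} and \eqref{S},
\begin{equation}\label{lower}
N_T(\lambda)\ge-S(\lambda)-|S(\mu)|,\qquad -S(\lambda)\ge N_1(\lambda)-N_2(\lambda),
\end{equation}
for regular $\lambda>\mu$. Steps 1--3 prove the first statement, and Step 4 proves the second.

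\textit{Step 1. Reduction to an average.} It is enough to find $\kappa>0$ such that
\begin{equation}\label{lap}
t\int_\mu^\infty e^{-t\lambda}S(\lambda)\,d\lambda\le-\kappa t^{\frac{1-d}2}\quad\text{for all small }t>0 .
\end{equation}
Indeed, $|S(\lambda)|\le C\lambda^{(d-1)/2}$ by \eqref{Sas}. So there is $R$, independent of $t$, such that the values $\lambda>R/t$ contribute at most $\frac\kappa2t^{(1-d)/2}$ in absolute value to the left-hand side. Then $S(\lambda)\le-\frac\kappa2t^{(1-d)/2}$ at some regular $\lambda\in(\mu,R/t)$. By \eqref{lower},
\[
N_T(R/t)\ge\tfrac\kappa2\,t^{\frac{1-d}2}-|S(\mu)|
\]
for all small $t$, as required.

\textit{Step 2. Comparison with self-adjoint problems.} In case (I), the bound $S\le N_2-N_1$ has an analogue for Robin conditions. Let $\beta\ge0$ be smooth on $\partial\OO$, and let $N_j^\beta(\lambda)$ be the index of $q_j[y]+\int_{\partial\OO}\beta y^2dS$ on $H_j$. For regular $\lambda$ and $\phi\in H^{1/2}(\partial\OO)$, put $F_j[\phi]=q_j[u_j]$, where $u_j\in H_j$ solves $L_ju_j=0$, $u_j|_{\partial\OO}=\phi$. These solutions form a $q_j$-orthogonal complement of $D_j$. Hence $N_j^\beta=N_j+\ind(F_j+\beta)$, while $n^-=\ind(F_1-F_2)$. Since $\ind(F_1+\beta)\le n^-+\ind(F_2+\beta)$, we get
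\[
S(\lambda)\le N_2^\beta(\lambda)-N_1^\beta(\lambda).
\]

Let $Z_j(t)$ and $Z_j^\beta(t)$ be the heat traces, equal to $t\int_0^\infty e^{-t\lambda}N_j\,d\lambda$ and $t\int_0^\infty e^{-t\lambda}N_j^\beta\,d\lambda$. Up to $O(t)$, the left-hand side of \eqref{lap} does not exceed $Z_2-Z_1$. In case (I) it also does not exceed $Z_2^\beta-Z_1^\beta+O(t)$. The last error is uniform in $\beta$, because $N_j^\beta\le N_j^0$.

The operator $-n_j^{-1}\nabla\cdot A_j\nabla$ is of Laplace type for the metric $n_jA_j^{-1}$. The boundary area element of this metric is $\theta_j\,dS$, where $\theta_j$ is defined as $\theta$ with $A_j,n_j$ in place of $A,n$. By \cite{MKS,BG}, the Dirichlet and Neumann heat traces equal
\begin{equation}\label{heat}
(4\pi t)^{-\frac d2}\int_{\Omega_j}\frac{n_j^{d/2}dx}{\sqrt{\det A_j}}+\frac14(4\pi t)^{\frac{1-d}2}\int_{\partial\Omega_j}(\pm\theta_j)\,dS+O(t^{1-\frac d2}),
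\end{equation}
with the minus sign on Dirichlet components and the plus sign on Neumann components. Put
\[
B=\int_{\partial\OO}(\theta_2-\theta_1)\,dS,\qquad B_\VV=\int_{\partial\VV}\theta\,dS .
\]
Since $\gamma=0$,
\[
Z_2-Z_1=\tfrac14(4\pi t)^{\frac{1-d}2}\big(-B-\sigma B_\VV+o(1)\big),\qquad
Z_2^0-Z_1^0=\tfrac14(4\pi t)^{\frac{1-d}2}\big(B-\sigma B_\VV+o(1)\big).
\]
In case (II) we have $B>0$. Each of the three hypotheses then gives $B+\sigma B_\VV>0$, and \eqref{lap} follows. In case (I), \eqref{lap} follows if $|B|+\sigma B_\VV>0$. Under our hypotheses, this can fail only when $\VV=\varnothing$ and $B=0$.

\textit{Step 3. Case (I) with $\VV=\varnothing$ and $B=0$.} We use a Robin coefficient of size $t^{-1/2}$. Put
\[
\rho_j=\frac{n_j^{d/2-1}}{\sqrt{\det A_j}}
=\theta_j^{\frac{d-2}{d-1}}\Big[(A_j\nu\cdot\nu)^{d-2}\det A_j\Big]^{-\frac1{2(d-1)}} .
\]
Since $B=0$, there is a boundary point where $\theta_2\ge\theta_1$. There $\rho_2>\rho_1$, because $A_1>A_2$. Fix a smooth $\beta\ge0$ with $\int_{\partial\OO}\beta(\rho_2-\rho_1)\,dS>0$.

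Let $p_t$ be the Neumann heat kernel of the $j$-th medium with respect to the measure $n_jdx$. We need two standard facts \cite{Da,MKS}. First, $p_t(x,y)\le Ct^{-d/2}e^{-|x-y|^2/(Ct)}$ for $t\le1$. Second, $p_t(x,x)=2(4\pi t)^{-d/2}(\rho_j(x)+o(1))$ uniformly in $x\in\partial\OO$.

For $s>0$, the kernel $p^s_t$ of the Robin problem with the coefficient $s\beta$ satisfies $0\le p_t^s\le p_t$ and the Duhamel formula
\[
p_t^s(x,y)=p_t(x,y)-s\int_0^t\!\!\int_{\partial\OO}p_{t-r}(x,z)\beta(z)p_r^s(z,y)\,dS_z\,dr .
\]
Iterating once and taking the trace, we obtain
\[
0\le Z_j^{s\beta}-Z_j^0+st\int_{\partial\OO}\beta p_t(z,z)\,dS
\le Cs^2t\int_0^t\!\!\iint_{\partial\OO\times\partial\OO}p_r(z,z')p_{t-r}(z,z')\,dS\,dS'\,dr .
\]
For $r\le t/2$ we have $p_{t-r}\le Ct^{-d/2}$ and $\int_{\partial\OO}p_r(z,z')\,dS'\le Cr^{-1/2}$. The range $r\ge t/2$ is symmetric. So the right-hand side is at most $Cs^2t^{(3-d)/2}$. With $s=\varepsilon t^{-1/2}$ this yields
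\[
Z_2^{s\beta}-Z_1^{s\beta}\le t^{\frac{1-d}2}\Big(-2\varepsilon(4\pi)^{-\frac d2}\int_{\partial\OO}\beta(\rho_2-\rho_1)\,dS+C\varepsilon^2+o(1)\Big).
\]
A small fixed $\varepsilon$ gives \eqref{lap}. The first statement is proved.

\textit{Step 4. Non-smooth media in $\mathbb R^3$.} The expansion \eqref{heat} is no longer available, and we use the Golden--Thompson inequality in its place. Let $P$ be the operator $-\Delta$ in $\OO$ with the Dirichlet condition. From now on $p_t$ is its heat kernel, and $g_t$ is the heat kernel of $\mathbb R^3$. For a bounded function $w\ge0$, the operator $T=P^{-1/2}wP^{-1/2}$ is Hilbert--Schmidt. Put $\Phi(w)=\Tr[T-\log(1+T)]$. For $w=\tau^2n$, the eigenvalues of $T$ are $\tau^2/\lambda_i$, where $\lambda_i$ are the Dirichlet eigenvalues for the weight $n$. Integration by parts gives
\begin{equation}\label{stj}
\sigma\big[\Phi(\tau^2)-\Phi(\tau^2n)\big]=\int_0^\infty\frac{\tau^4\,(N_1(\lambda)-N_2(\lambda))}{\lambda^2(\lambda+\tau^2)}\,d\lambda .
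\end{equation}
If $N_T(\lambda)=o(\lambda)$, then by \eqref{lower} this quantity is bounded above by $o(\tau^2\log\tau)$ as $\tau\to\infty$. We show that it is at least $c\tau^2\log\tau$.

We have
\[
\Phi(w)=\int_0^\infty\Tr\big[e^{-t(P+w)}-e^{-tP}+twe^{-tP}\big]\frac{dt}t .
\]
Indeed, replace $w$ by $sw$ and apply Taylor's formula in $s$. Both sides turn out to be equal to $\int_0^1(1-s)\Tr\big[(w(P+sw)^{-1})^2\big]ds$. Thus, with $\varphi(r)=e^{-r}-1+r$,
\begin{gather*}
\Phi(w)=\int_0^\infty\Big[\int_\OO p_t(x,x)\varphi(tw(x))\,dx-e(t)\Big]\frac{dt}t,\\
e(t):=\int_\OO p_t(x,x)e^{-tw(x)}dx-\Tr e^{-t(P+w)} .
\end{gather*}
Clearly $e=0$ for constant $w$.

By the Feynman--Kac formula \cite{Si}, $e(t)$ is the integral of $\overline{e^{-tw}}-e^{-t\overline w}$ over the Brownian loops of duration $t$ in $\OO$. The bar denotes the time average along a loop. This difference is non-negative by Jensen's inequality, so $e\ge0$. By Taylor's formula, it is at most $\frac12t^2e^{-t\inf w}\,\overline{(w-w(x))^2}$, where $x$ is the starting point. Hence
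\[
e(t)\le\frac t2\,e^{-t\inf w}\int_0^t\!\!\iint_{\OO\times\OO}p_r(x,y)p_{t-r}(x,y)\big(w(x)-w(y)\big)^2dx\,dy\,dr .
\]
Here $p_rp_{t-r}\le(4\pi t)^{-3/2}g_{r(t-r)/t}(x-y)$. If $n\in BV(\OO)$, then its extension by zero satisfies $\int(n(x+y)-n(x))^2dx\le C|y|$. For $w=\tau^2n$ we then get $e(t)\le C\tau^4te^{-c\tau^2t}$, and so $\int_0^\infty e(t)\,dt/t\le C\tau^2$. Therefore $\sigma\int_0^\infty e(t)\,dt/t\ge-C\tau^2$ under either hypothesis of the theorem.

Write $p_t(x,x)=(4\pi t)^{-3/2}-r_t(x)$, where $r_t\ge0$, and put $\psi=\varphi(t\tau^2n(x))-\varphi(t\tau^2)$. The integral $\int_0^\infty t^{-5/2}\varphi(tw)\,dt$ is a constant multiple of $w^{3/2}$. So the term $(4\pi t)^{-3/2}$ contributes a multiple of $\gamma\tau^3=0$ to \eqref{stj}, and
\begin{equation}\label{rem}
\sigma\big[\Phi(\tau^2)-\Phi(\tau^2n)\big]\ge\int_0^\infty\!\!\int_\OO r_t(x)\,\sigma\psi\,dx\,\frac{dt}t-C\tau^2 .
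\end{equation}
We have $|\psi|\le Ct\tau^2$. Comparison with the Green function of an inscribed ball gives $\int_0^\infty r_t(x)\,dt\le(4\pi\dist(x,\partial\OO))^{-1}$. Thus $\OO\setminus\CC_{\delta_0}$ contributes $O(\tau^2)$ to the integral in \eqref{rem}.

In $\CC_{\delta_0}$ we have $\sigma\psi\ge0$, and $\sigma\psi\ge ct\tau^2$ when $t\tau^2\ge1$. For $x\in\CC_{\sqrt t}$ and $t\le t_0$, with $t_0$ small, the semigroup property and the exterior cone condition give
\[
r_t(x)\ge\int_{\mathbb R^3\setminus\OO}g_{t/2}(x-y)^2dy\ge ct^{-3/2}.
\]
Since $\operatorname{Vol}(\CC_{\sqrt t})\ge c\sqrt t$, the layer contributes at least $c\tau^2\int_{\tau^{-2}}^{t_0}dt/t$. This proves the required lower bound for \eqref{stj}. \qed

\section{Proof of Theorem \ref{th3}}

We show that all positive ITEs are counted by $S$ with the same sign. We use the form on $u-v$ from \cite{CGH,CK}, together with a dilation argument in the spirit of Smale's Morse index theorem \cite{Sm}.

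\textit{Step 1. A semibounded form.} Let $\XX=H^1(\OO)$, $\XX_0=H^1_0(\OO)$ in case (I), and $\XX=L^2(\OO)$, $\XX_0=H^2_0(\OO)$ in case (II). The form $W$ is now coercive on $\XX$, and we regard it as an isomorphism $\XX\to\XX^*$. For $w\in\XX_0$, let $L_jw\in\XX^*$ be the functional $q_j(w,\cdot)$; in case (II) it is the function $-\Delta w-\lambda n_jw$. Then $L_1w-L_2w=Ww$. Put
\begin{equation}\label{Q}
Q_\lambda[w]=\langle L_1w,W^{-1}L_1w\rangle-q_1[w]=\langle L_2w,W^{-1}L_2w\rangle+q_2[w],\qquad w\in\XX_0 .
\end{equation}
This form is essentially positive. In case (I) this is because $Q_\lambda\ge q_2$. In case (II) its principal part is $\int(\Delta w)^2/(\lambda|n-1|)$.

Given $w$, put $u_2=-W^{-1}L_1w$ and $u_1=u_2+w$. Then $Q_\lambda(w,w')=-\langle L_1w',u_1\rangle$. So $w\in\ker Q_\lambda$ if and only if $u_1$ belongs to the space $\mathcal H\subset\XX$ of solutions of $L_1u=0$ in $\OO$. The relation $L_1w+Wu_2=0$, with $w\in\XX_0$, then expresses the second equation and the transmission conditions. Thus $\ker Q_\lambda$ is isomorphic to the space of solutions of \eqref{ite}.

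The family $Q_\lambda$ is analytic in $\lambda>0$, and $Q_\lambda\ge q_2>0$ for small $\lambda$. By the analytic Fredholm theorem, every interval $(0,\lambda)$ contains finitely many ITEs.

\textit{Step 2. Monotonicity.} Let $L_0$ and $q_0$ correspond to $A=I$, $n=1$. One of the two expressions in \eqref{Q} reads
\[
Q_\lambda[w]=\sup_{y\in\XX}\big\{2\langle L_0w,y\rangle-W[y]\big\}-\sigma q_0[w].
\]
Let $0<s<1$, $\lambda'=\lambda/s^2$, and let $w_s(x)=w(x/s)$ be extended by zero from $s\OO$ to $\OO$. Write the last formula for $Q_{\lambda'}[w_s]$. Drop the non-negative part of $W[y]$ over $\OO\setminus s\OO$, substitute $sx$ for $x$, and use \eqref{mono}. This gives
\[
Q_{\lambda'}[w_s]\le s^{d-2}Q_\lambda[w].
\]
If $\lambda'$ is not an ITE, then a subspace where $Q_{\lambda'}\le0$ has dimension at most $\ind Q_{\lambda'}$. Hence $\ind Q_{\lambda'}\ge\ind Q_\lambda+\dim\ker Q_\lambda$ for all such $\lambda'>\lambda$. Together with \eqref{jump}, this shows that the index increases at each ITE exactly by the multiplicity. So $\ind Q_\lambda$ is the number of ITEs in $(0,\lambda)$.

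\textit{Step 3. The index equals $S(\lambda)$.} Let $\lambda$ be regular and not an ITE. For $f\in\XX^*$, let $R_jf\in H^1_0(\OO)$ be defined by $q_j(R_jf,\cdot)=f$ on $H^1_0(\OO)$. The resolvent identity $R_2-R_1=R_1WR_2=R_2WR_1$ shows that $T=W^{-1}-R_1:\XX^*\to\XX$ has the inverse $T^{-1}=W+WR_2W$.

Consider the form $q_1[z]+2\langle f,z\rangle+\langle f,W^{-1}f\rangle$ on $H^1_0(\OO)\times\XX^*$. Completing the square in $f$, we find that its index is $N_2$. Completing the square in $z$, we find $N_1+\ind T$. Hence $\ind T=N_2-N_1$, which is the Birman--Schwinger principle.

The space $L_1\XX_0$ is the annihilator of $\mathcal H$, and $\langle L_1w,TL_1w\rangle=Q_\lambda[w]$. Since $Q_\lambda$ is invertible, we have the $T$-orthogonal decomposition $\XX^*=L_1\XX_0\oplus T^{-1}\mathcal H$. The space $\KK_\lambda$ consists of the pairs $U=(u,u+R_2Wu)$, $u\in\mathcal H$. By \eqref{key} with $\eta\equiv1$,
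\[
b_\lambda[U]=W[u]+q_2[R_2Wu]=\langle T^{-1}u,u\rangle .
\]
So the index of $T$ on $T^{-1}\mathcal H$ is $n^-$, and $N_2-N_1=\ind Q_\lambda+n^-$. We conclude that
\begin{equation}\label{exact}
\#\{\text{ITEs in }(0,\lambda)\}=S(\lambda)\le N_2(\lambda)-N_1(\lambda).
\end{equation}

Since $N_T$ is monotone and $-\sigma\gamma=|\gamma|$, the asymptotic formulas follow from \eqref{exact} and \eqref{Sas}.

Finally, let the medium be smooth. The quantity $A\nu\cdot\nu/\det A$ is the determinant of the form $A^{-1}$ restricted to $\nu^\perp$. So $\theta_2>\theta_1$, and $B=\int_{\partial\OO}|\theta-1|\,dS>0$. For every positive integer $k$ we have $t\int_0^\infty e^{-t\lambda}c_k\lambda^{k/2}d\lambda=(4\pi t)^{-k/2}$. Hence \eqref{exact} and \eqref{heat} give
\[
t\int_0^\infty e^{-t\lambda}\big(N_T(\lambda)-c_d|\gamma|\lambda^{d/2}\big)d\lambda\le-\tfrac14(4\pi t)^{\frac{1-d}2}\big(B+o(1)\big),\qquad t\to0 .
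\]
This implies the bound on the lower limit. \qed

\section{The main technical lemma}

It remains to estimate $n^-(\lambda)$. We show that it is controlled by the number of Dirichlet eigenvalues lost when a thin boundary layer is removed. For smooth media, a layer of width $\lambda^{-1/2}$ is enough.

\begin{lemma}\label{tech}
As $\lambda\to\infty$ through regular values, $n^-(\lambda)=o(\lambda^{d/2})$. If the medium is smooth, then $n^-(\lambda)=O(\lambda^{(d-1)/2})$.
\end{lemma}

\textbf{Proof.} Let $\lambda\ge1$ and $\lambda^{-1/2}\le\delta<\delta_0$. The constants below do not depend on $\lambda$ and $\delta$. Put $M=9\sup\|A_1\|$, $K=M^2/c_0$, $\Omega_j^\delta=\Omega_j\setminus\overline{\CC_\delta}$, and
\[
\widehat q_j[z]=q_j[z]-K\lambda\int_{\CC_\delta}z^2dx,\qquad
r_j=\ind\big(\widehat q_j|_{D_j}\big)-\ind\big(q_j|_{H^1_0(\Omega_j^\delta)}\big).
\]
We first prove that
\begin{equation}\label{nr}
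n^-(\lambda)\le r_1+r_2+C\delta\lambda^{d/2}.
\end{equation}

Let $E_j$ be the space of $z\in D_j$ such that $L_jz=0$ in $\Omega_j^\delta$. It is $\widehat q_j$-orthogonal to $H^1_0(\Omega_j^\delta)$, and $\widehat q_j=q_j$ on the latter space. So negative subspaces of these two spaces add up to a negative subspace of $D_j$. Therefore $\widehat q_j\ge0$ on a subspace of $E_j$ of codimension at most $r_j$.

Let $\zeta$ and $\eta$ be the following piecewise linear functions of $t=\dist(x,\partial\OO)$. The function $\zeta$ increases from $0$ to $1$ on $[\delta/3,2\delta/3]$, the function $\eta$ decreases from $1$ to $0$ on $[2\delta/3,\delta]$, and both are constant on either side of these segments. Put $G=\CC_{2\delta/3}$ and $G'=\CC_\delta\setminus G$.

Let $U\in\KK_\lambda$. If $\xi=\zeta$ or $\xi=1-\eta$, then testing $L_1u_1=0$ with $\xi^2u_1\in D_1$ gives $q_1[\xi u_1]=\int(A_1\nabla\xi\cdot\nabla\xi)\,u_1^2\,dx$. Since $\delta^{-2}\le\lambda$,
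\begin{equation}\label{cac}
q_1[\zeta u_1]\le M\lambda\int_Gu_1^2\,dx,\qquad q_1[(1-\eta)u_1]\le M\lambda\int_{G'}u_1^2\,dx .
\end{equation}
Furthermore, $\zeta u_1\in E_1$ and $u_2-\eta u_1\in E_2$. Hence, on a subspace of $\KK_\lambda$ of codimension at most $r_1+r_2$,
\[
q_2[u_2-\eta u_1]\ge0,\qquad K\lambda\int_{G'}u_1^2\,dx\le q_1[\zeta u_1].
\]
Put $y=\eta u_1$, so that $y=u_1$ in $G$. On this subspace \eqref{cac} gives
\[
q_1[(1-\eta)u_1]\le\frac{M^2}K\,\lambda\int_Gu_1^2\,dx\le c_0\lambda\int y^2dx,
\]
and \eqref{key} yields
\begin{equation}\label{pos}
b_\lambda[U]\ge W[y]-c_0\lambda\int y^2dx .
\end{equation}
In case (II) the right-hand side is non-negative, and \eqref{nr} follows.

In case (I), the right-hand side of \eqref{pos} is at least $c_0\int|\nabla y|^2-C_1\lambda\int y^2$. Let $\mathcal E:H^1(\OO)\to H^1(\mathbb R^d)$ be a bounded extension operator. Take a grid of cubes with side $\varepsilon\lambda^{-1/2}$, where $\varepsilon\le d^{-1/2}$. Since $\partial\OO$ is Lipschitz, at most $C\varepsilon^{-d}\delta\lambda^{d/2}$ of them meet $\CC_\delta$. Require that $\mathcal Ey$ have zero mean on each of these cubes. As $y$ vanishes in $\OO\setminus\CC_\delta$, the Poincar\'e inequality gives
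\[
\lambda\int_\OO y^2dx\le\varepsilon^2\int_{\mathbb R^d}|\nabla\mathcal Ey|^2dx\le C\varepsilon^2\int_\OO\big(|\nabla y|^2+\lambda y^2\big)dx .
\]
For a small fixed $\varepsilon$, the right-hand side of \eqref{pos} is then non-negative. This proves \eqref{nr} in case (I).

Now fix $\delta$ and let $\lambda\to\infty$. Apply \eqref{weyl} to both terms of $r_j$; the first term corresponds to the weight $n_j+K\mathbf 1_{\CC_\delta}$. We obtain $\limsup\lambda^{-d/2}r_j\le C\operatorname{Vol}(\overline{\CC_\delta})\le C\delta$. Since $\delta$ is arbitrary, \eqref{nr} proves the first statement.

For a smooth medium, take $\delta=\lambda^{-1/2}$ with $\lambda$ large. Let $N^{D}_{j,\delta}$ and $N^{N}_{j,\delta}$ be the Dirichlet and Neumann counting functions of the $j$-th medium in $\Omega_j^\delta$. Neumann bracketing along the surface $t=\delta$ gives
\begin{equation}\label{brack}
r_j\le N^N_{j,\delta}(\lambda)-N^D_{j,\delta}(\lambda)+N_{\CC_\delta}(C\lambda),
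\end{equation}
where $N_{\CC_\delta}$ counts the Neumann eigenvalues of $-\Delta$ in $\CC_\delta$.

The layer $\CC_\delta$ is bi-Lipschitz equivalent to $\partial\OO\times(0,\delta)$, uniformly in $\delta$. The Neumann eigenvalues of this product are $\mu_i+(\pi l/\delta)^2$, $l\ge0$, where $\mu_i$ are the eigenvalues of the Laplacian on $\partial\OO$. Only boundedly many $l$ contribute below $C\lambda$. Hence the last term in \eqref{brack} is $O(\lambda^{(d-1)/2})$.

To estimate the other two terms, use normal coordinates $(x',t)$ near $\partial\OO$. Fix a smooth function $\omega(t)$ with small support and $\omega(0)=1$. The map $(x',t)\mapsto(x',t+\delta\omega(t))$ extends to a diffeomorphism of $\Omega_j$ onto $\Omega_j^\delta$ which differs from the identity by $O(\delta)$ in $C^1$. It changes the Rayleigh quotients by a factor $1+O(\delta)$. So $N^N_{j,\delta}(\lambda)$ is at most the Neumann counting function of $\Omega_j$ at $(1+C\delta)\lambda$, and $N^D_{j,\delta}(\lambda)\ge N_j((1-C\delta)\lambda)$. The Weyl law with the sharp remainder, in the fixed domain $\Omega_j$, now gives
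\[
N^N_{j,\delta}(\lambda)-N^D_{j,\delta}(\lambda)\le C\delta\lambda^{d/2}+C\lambda^{\frac{d-1}2}=O(\lambda^{\frac{d-1}2}).
\]
Together with \eqref{nr} and \eqref{brack}, this proves the second statement. \qed

\end{document}
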